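\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title{Structured Variational Inference:\\ Well-Posed Graphs and a Particle Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structured variational inference approximates a distribution by a Markov random field on a prescribed graph. For strongly log-concave targets, uniqueness of the approximation was known for disjoint cliques and for stars. We settle the general case: the approximation is unique for all such targets if and only if the graph has no induced path or cycle on four vertices. On every such graph, a particle algorithm samples from the approximation in time polynomial in the dimension, for fixed condition number and accuracy. The time is polynomial in all parameters when the cliques have bounded size. In contrast, approximation by Markov chains needs exponentially many queries, already at condition number $15$.
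\end{abstract}

\section{Introduction}

Variational inference replaces an intractable distribution $p\propto e^{-V}$ on $\R^m$ by its best approximation in a simpler family. The mean-field family discards all dependence between coordinates. Structured variational inference (SVI) retains part of it \cite{SJ96,WJ08}. One chooses a graph $G$ on the coordinates and solves
\begin{equation}\label{eq:svi}
\min_{q\in\cQ_G}\KL(q\|p),
\end{equation}
where $\cQ_G$ consists of the Markov random fields on $G$. Chains and trees are the classical choices.

When $G$ has no edges and $V$ is smooth and strongly convex, problem \eqref{eq:svi} is well understood. It has a unique solution \cite{LMY24}, which can be computed in polynomial time \cite{JCP25,DWZZ24}. Sheng, Wu, Zhu, Chewi and Pooladian \cite{SWZCP25} recently extended this theory to stars. To our knowledge, every other connected, incomplete graph has remained open, beginning with the path on four vertices. For which graphs is \eqref{eq:svi} well posed, and can it then be solved efficiently?

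\paragraph{Contributions}
Call a graph \emph{nested} if it has no induced path or cycle on four vertices.
\begin{itemize}
\item We prove that \eqref{eq:svi} has a unique solution for every smooth, strongly convex $V$ if and only if $G$ is nested. Among trees, only stars have this property.
\item We give a particle algorithm for all nested graphs, with a non-asymptotic error bound. Both positive results extend to Bayesian networks on transitive directed acyclic graphs.
\item We prove that $e^{\Omega(m)}$ queries are necessary when $G$ is a path, even to approach a nearly optimal solution.
\end{itemize}

Our starting point is the algorithm PAVI of Du, Wang, Zhang and Zhong \cite{DWZZ24} for the mean-field problem. It gives each coordinate its own particles and computes expectations under the product of their empirical measures, using one shared batch. Its analysis compares the particles with a stationary process, and rests on the fact that a conditional expectation of a gradient step is still a contraction. We borrow these ideas, though none of the theorems. The solution of \eqref{eq:svi} is not a product measure, but we show that it is generated by a contraction acting on independent noises. We therefore take the product of empirical measures of the \emph{noise}.

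\paragraph{Related work}
The mean-field theory for log-concave targets includes projected diffusions \cite{Lac23}, optimization over transport maps \cite{JCP25}, and coordinate ascent \cite{AL24,LZ24}. Structured families are widely used, for example in hierarchical models, state space models and deep Gaussian processes \cite{HB15,APB15,TN18,PHJD26}. The cost of coordinate updates for discrete families is studied in \cite{BJ09}.

The closest work is \cite{SWZCP25}. For stars, it proves existence, uniqueness and self-consistency, and it analyzes a gradient method on transport maps under additional conditions on the coupling between the root and the leaves. Our algorithm needs no such condition. We share with that paper the use of displacement convexity \cite{McC97} along triangular maps; see also \cite{CE25}.

Nested graphs, also called trivially perfect, go back to Wolk \cite{Wol62}. They and the associated partial orders appear in lattice conditional independence models \cite{AP93} and in sparse Cholesky factorization \cite{TV23}. Nested information plays a similar role in team decision theory \cite{HC72}. We also draw on Picard iteration for Langevin paths \cite{SL19,ACV24}, on recursive sparse sampling \cite{KMN02}, and on the use of symmetry to prove oracle lower bounds \cite{Von13}.

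\paragraph{Outline}
Section~\ref{sec:svi} defines the variational families and exhibits the two obstructions. Section~\ref{sec:alg} derives the algorithm, and Section~\ref{sec:theory} states the results. Proofs are in Section~\ref{sec:proofs}, with standard facts on entropy collected in Section~\ref{sec:lemmas}. Section~\ref{sec:disc} lists what remains open.

\paragraph{Notation}
We write $[m]=\{1,\dots,m\}$ and $x_A=(x_v)_{v\in A}$. The Euclidean norm is $|\cdot|$, and $\|X\|=(\E|X|^2)^{1/2}$ for a random vector $X$. The 2-Wasserstein distance is $\cW_2$. Differential entropy is denoted by $H$, with $H=-\infty$ for a law without a density. We let $\mathcal P$ be the set of laws on $\R^m$ with a density and a finite second moment. The path $1-2-3-4$ is $P_4$, and adding the edge $4-1$ gives the cycle $C_4$.

\section{Structured variational inference}\label{sec:svi}

\subsection{Problem setup}

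Up to an additive constant, $\KL(q\|p)$ equals the free energy
\[
\cF(q)=\E_qV-H(q).
\]
We consider two kinds of families.

\begin{definition}[Markov random fields]
For a graph $G$ on $[m]$, the family $\cQ_G$ consists of all $q\in\mathcal P$ under which $X_A$ and $X_B$ are independent given $X_C$ whenever $C$ separates $A$ from $B$ in $G$.
\end{definition}

\begin{definition}[Ordered families]
For a strict partial order $\prec$ on $[m]$, let $A_v=\{u:u\prec v\}$ be the ancestors of $v$, and put $\bar A_v=A_v\cup\{v\}$. The family $\cQ_\prec$ consists of all $q\in\mathcal P$ of the form
\[
q(x)=\prod_{v=1}^m q_v(x_v\mid x_{A_v}).
\]
We call $D=\max_v|\bar A_v|$ the \emph{depth} of the order.
\end{definition}

The mean-field family has depth $1$ and a star has depth $2$. We always number the coordinates so that $u\prec v$ implies $u<v$.

\subsection{Key properties of SVI}

Nested graphs give ordered families.

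\begin{lemma}\label{lem:forest}
If $G$ is nested, then $\cQ_G=\cQ_\prec$ for an order whose depth is the largest clique size of $G$.
\end{lemma}

\begin{proof}
By \cite{Wol62}, there is a rooted forest on $[m]$ such that two vertices are adjacent in $G$ exactly when one is an ancestor of the other. Let $\prec$ be its ancestor order. The sets $\bar A_v$ are cliques, and every clique lies in one of them. A density in $\cQ_\prec$ factorizes over cliques, so it belongs to $\cQ_G$ \cite[Chapter 3]{Lau96}. Conversely, $A_v$ separates $v$ from the other vertices in $[v-1]$. The chain rule for densities then gives $\cQ_G\subseteq\cQ_\prec$.
\end{proof}

On the two forbidden graphs, uniqueness fails for a Gaussian target. Define
\begin{equation}\label{eq:V0}
V_0(x)=\tfrac12|x|^2-\tfrac34(x_1x_3+x_2x_4),\qquad x\in\R^4.
\end{equation}
Its Hessian has eigenvalues $1/4$ and $7/4$.

\begin{lemma}[Symmetry breaking]\label{lem:gadget}
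Let $G$ be $P_4$ or $C_4$, and let $V=V_0$. Then $\cF$ attains its minimum over $\cQ_G$ at two Gaussian laws $q_+$ and $q_-$, which satisfy
\[
\pm\,\E_{q_\pm}[\sin X_2\sin X_3]\ge1/6 .
\]
\end{lemma}

The target couples only the non-adjacent pairs $\{1,3\}$ and $\{2,4\}$. To imitate it, $q$ must correlate adjacent coordinates, and either sign will do. The minimum in the lemma is over the whole nonparametric family. The proof is in Section~\ref{sec:gadget}.

\section{A particle algorithm for structured variational inference}\label{sec:alg}

Fix an order $\prec$. Throughout this section, $V$ satisfies the following condition.

\begin{assumption}\label{ass}
$V\in C^2(\R^m)$ and $\alpha I\preceq\nabla^2V\preceq LI$ for some $0<\alpha\le L$. We write $\kappa=L/\alpha$ and let $x_*$ be the minimizer of $V$.
\end{assumption}

The gradient step $\phi(x)=x-\nabla V(x)/L$ fixes $x_*$ and is $(1-1/\kappa)$-Lipschitz.

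\subsection{Projected diffusions with separate clocks}

In the mean-field diffusion of \cite{Lac23}, coordinate $v$ is driven by $\partial_vV$ averaged over all other coordinates. We average only over the coordinates outside $\bar A_v$. We also give each coordinate its own clock, so that the ancestors of $v$ stay frozen while $v$ moves.

Let $\omega=(\omega_v)_{v\in[m]}$ be independent stationary Ornstein--Uhlenbeck paths on $(-\infty,0]$, with mean zero and covariance $L^{-1}e^{-L|t-t'|}$. For $s\ge0$, let $\theta^v_s$ replace $\omega_v(\cdot)$ by $\omega_v(\cdot-s)$ and leave the other paths unchanged. This map preserves the law of $\omega$. For a square-integrable function $f$ of $\omega$, define
\[
\Pi_vf=\E[f\mid\omega_{\bar A_v}],\qquad P_vf=\int_0^\infty Le^{-Ls}\,(\Pi_vf)\circ\theta^v_s\,\rd s .
\]
The stationary form of the diffusion is the equation
\begin{equation}\label{eq:fp}
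X_v=\omega_v(0)+P_v\,\phi_v(X),\qquad v\in[m].
\end{equation}

\begin{lemma}[Contraction]\label{lem:fp}
Equation \eqref{eq:fp} has a unique square-integrable solution $X^*$. Each $X^*_v$ is a function of $\omega_{\bar A_v}$, and
\begin{equation}\label{eq:shift}
\|X^*\circ\theta^v_s-X^*\|^2\le2\kappa^2s,\qquad v\in[m],\ s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, each $P_v$ has norm at most one on $L^2$. Hence the right-hand side of \eqref{eq:fp} is a $(1-1/\kappa)$-contraction in $\|\cdot\|$, and its $v$-th coordinate depends only on $\omega_{\bar A_v}$. This gives the first two claims.

Since the paths are independent and stationary, composition with $\theta^v_s$ commutes with every $\Pi_u$, and so with every $P_u$. Thus $X^*\circ\theta^v_s$ solves \eqref{eq:fp} with $\omega_v(0)$ replaced by $\omega_v(-s)$. Subtracting the two equations gives
\[
\|X^*\circ\theta^v_s-X^*\|\le\kappa\|\omega_v(-s)-\omega_v(0)\|\le\kappa\sqrt{2s}.\qedhere
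\]
\end{proof}

We will show that the law of $X^*$ is the variational approximation.

\subsection{Structured PAVI}

To make \eqref{eq:fp} finite, we give each coordinate $N$ noise trajectories, each observed at $n$ times. These particles are labeled by
\[
I=[N]\times\{0,\dots,n-1\}.
\]
A tuple $i\in I^m$ selects one particle per coordinate, so the uniform law on $I^m$ represents the product of their empirical measures.

For a label $(r,t)$ and an integer $s\ge0$, put $(r,t)\oplus s=(r,(t+s)\bmod n)$. For $i,j\in I^m$, define the tuple $\rho_v(i,s,j)\in I^m$ by
\[
\rho_v(i,s,j)_u=\begin{cases}i_u,&u\prec v,\\ i_v\oplus s,&u=v,\\ j_u,&\text{otherwise.}\end{cases}
\]
This keeps the ancestors of $v$, moves $v$ back in time, and redraws the rest.

\begin{algorithm}[h]
{\bf Input:} potential $V$, order $\prec$, point $x_0$, step $\tau>0$, positive integers $N,n,B,K$.\\
For each $v\in[m]$ and $r\in[N]$, independently draw a centered Gaussian vector $(\xi_v(r,t))_{t=0}^{n-1}$ with covariance $L^{-1}e^{-\tau|t-t'|}$. Set $X^0(i)=x_0$ for all $i\in I^m$.\\
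{\bf For $k=0,\dots,K-1$:}\\
\hspace*{.6cm}Independently draw $j^1,\dots,j^B$ uniformly from $I^m$, and lags $S^1,\dots,S^B$ with\\
\hspace*{.6cm}$\mathbb P(S^b=s)=(1-e^{-\tau})e^{-\tau s}$ for $s=0,1,\dots$. For $v\in[m]$ and $i\in I^m$, define
\[
X^{k+1}_v(i)=\xi_v(i_v)+\frac1B\sum_{b=1}^B\phi_v\big(X^k(\rho_v(i,S^b,j^b))\big).
\]
{\bf Output:} $\hat X=X^K(i)$ for a uniformly drawn $i\in I^m$.
\caption{Structured PAVI}\label{alg}
\end{algorithm}

Algorithm~\ref{alg} never needs to enumerate $I^m$. Count each evaluation of a partial derivative of $V$ as one query. There are two ways to compute the output.
\begin{itemize}
\item \emph{By tables.} The value $X_v^k(i)$ depends only on $i_{\bar A_v}$, so it can be stored in a table with at most $(Nn)^D$ entries. This takes at most $mKB(Nn)^D$ queries.
\item \emph{By recursion.} One vector $X^{k+1}(i)$ requires $mB$ vectors of the form $X^k(\cdot)$ and $mB$ queries. This takes at most $\sum_{k=1}^K(mB)^k$ queries, whatever the depth.
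\end{itemize}
Apart from drawing the $mNn$ Gaussian variables, the work per query is polynomial in $m$.

\section{Theoretical analysis}\label{sec:theory}

We first identify the solution of \eqref{eq:fp}.

\begin{theorem}\label{thm:exist}
Under Assumption~\ref{ass}, for every order $\prec$, the law $q_*$ of $X^*$ belongs to $\cQ_\prec$ and
\[
\cF(q)\ge\cF(q_*)+\frac\alpha2\,\cW_2^2(q,q_*)\qquad\text{for all }q\in\cQ_\prec .
\]
In particular, $q_*$ is the unique minimizer of $\cF$ over $\cQ_\prec$. Moreover, $\|X^*-x_*\|^2\le m/\alpha$.
\end{theorem}

Together with Lemma~\ref{lem:gadget}, this yields the classification.

\begin{theorem}\label{thm:class}
For a graph $G$ on $[m]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is nested.
\item[(b)] Problem \eqref{eq:svi} has a unique solution for every $V$ satisfying Assumption~\ref{ass}.
\item[(c)] Problem \eqref{eq:svi} has a unique solution for every Gaussian target with $\kappa\le7$.
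\end{enumerate}
\end{theorem}

A tree that is not a star contains an induced $P_4$. So the uniqueness theorem of \cite{SWZCP25} extends to no other tree, although it does extend to hierarchies of any depth in which each variable may depend on all of its ancestors.

The next result bounds the error of the algorithm.

\begin{theorem}\label{thm:alg}
Under Assumption~\ref{ass}, for every order $\prec$ and every $B\ge4\kappa^2$, the output of Algorithm~\ref{alg} satisfies
\[
\cW_2(\Law(\hat X),q_*)\le e^{-K/(2\kappa)}\Big(|x_0-x_*|+\sqrt{\frac m\alpha}\Big)+2\kappa\sqrt{\frac m\alpha}\Big(\frac1{\sqrt N}+\frac2{\sqrt{n\tau}}+\sqrt{2\kappa\tau}+\frac1{\sqrt B}\Big).
\]
\end{theorem}

The bound does not involve the order or its depth. After the initialization term, which decays geometrically, it has four parts:
\begin{itemize}
\item $1/\sqrt N$ comes from replacing the law of the noise by a product of empirical measures;
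\item $2/\sqrt{n\tau}$ comes from wrapping each trajectory around a circle;
\item $\sqrt{2\kappa\tau}$ comes from observing the trajectories on a grid;
\item $1/\sqrt B$ comes from the shared batch.
\end{itemize}
Balancing these terms gives the following complexity. A suitable $x_0$ can be found by gradient descent.

\begin{corollary}\label{cor}
Let Assumption~\ref{ass} hold, $\varepsilon\in(0,1)$ and $|x_0-x_*|\le\sqrt{m/\alpha}$. With suitable parameters, Algorithm~\ref{alg} achieves $\cW_2(\Law(\hat X),q_*)\le\varepsilon\sqrt{m/\alpha}$ using at most
\[
\min\Big\{m\,(C\kappa/\varepsilon)^{7D+3},\ (Cm\kappa^2/\varepsilon^2)^{\lceil2\kappa\log(4/\varepsilon)\rceil}\Big\}
\]
queries, where $C$ is a universal constant.
\end{corollary}

Here $\varepsilon$ measures the error per coordinate. For bounded depth, which includes stars, the cost is polynomial in $m$, $\kappa$ and $1/\varepsilon$. For fixed $\kappa$ and $\varepsilon$, it is polynomial in $m$ on every nested graph.

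Finally, we show that many obstructions make the problem intractable. Say that $G$ has $\ell$ \emph{separated obstructions} if it contains $\ell$ disjoint induced copies of $P_4$ or $C_4$ with no edge between different copies.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. Let $G$ have $\ell\ge1$ separated obstructions. Consider a randomized algorithm that makes at most $T$ queries, each returning $V(x)$, $\nabla V(x)$ and $\nabla^2V(x)$. Suppose that for every $V$ satisfying Assumption~\ref{ass} with $\alpha=1/8$, $L=15/8$ and $x_*=0$, the law of its output is within $\cW_2$ distance $c\sqrt\ell$ of some $q\in\cQ_G$ such that
\[
\cF(q)\le\inf_{\cQ_G}\cF+c\ell .
\]
Then $T+1\ge c\,e^{\ell/288}$.
\end{theorem}

The path on $m$ vertices has $\lfloor(m+1)/5\rfloor$ separated obstructions. At condition number $15$ and a small constant error per coordinate, the two kinds of families therefore compare as follows.
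\begin{itemize}
\item On every nested graph, $m^{O(1)}$ queries suffice. This includes the empty graph, which gives the mean-field approximation, and the complete graph, which gives $p$ itself.
\item On the path, which lies between these two graphs, $e^{\Omega(m)}$ queries are necessary.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exist}}

We show that $X^*$ minimizes a relaxed problem, in which each coordinate may use all the noise of its ancestors. We then show that $X^*$ makes no use of this extra freedom.

\subsubsection*{Step 1: Integration by parts}

Fix $v$. Put $Z_v=\Pi_v\phi_v(X^*)$ and $b=\Pi_v\partial_vV(X^*)$, so that $b=L(X^*_v-Z_v)$. For $t\le0$, let $X(t)$, $Z(t)$ and $b(t)$ be the compositions of $X^*_v$, $Z_v$ and $b$ with $\theta^v_{-t}$. These processes are stationary given $\omega_{A_v}$. They are adapted to the filtration generated by $\omega_{A_v}$ and the past of $\omega_v$. By \eqref{eq:fp},
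\[
X(t)=\omega_v(t)+\int_{-\infty}^tLe^{-L(t-s)}Z(s)\,\rd s .
\]
We have $\rd\omega_v=-L\omega_v\,\rd t+\sqrt2\,\rd W$ for a Brownian motion $W$ in this filtration. Therefore
\[
\rd X(t)=-b(t)\,\rd t+\sqrt2\,\rd W(t).
\]
Let $f\in C^1(\R)$ have a bounded derivative. Apply It\^o's formula on $[-1,0]$ to an antiderivative of $f$, and take expectations given $\omega_{A_v}$. Stationarity gives
\begin{equation}\label{eq:stein}
\E[f'(X^*_v)\mid\omega_{A_v}]=\E[f(X^*_v)\,b\mid\omega_{A_v}]=\E[f(X^*_v)\,\partial_vV(X^*)\mid\omega_{A_v}].
\end{equation}
Taking $f(x)=x-x_{*,v}$ and summing over $v$, we get
\[
m=\E\langle X^*-x_*,\nabla V(X^*)\rangle\ge\alpha\|X^*-x_*\|^2,
\]
which is the moment bound.

Let $\mu_v=\Law(X^*_v\mid\omega_{A_v})$ and $\beta_v=\E[\partial_vV(X^*)\mid\omega_{A_v},X^*_v]$. Use \eqref{eq:stein} for a countable dense set of test functions. It follows that almost surely $\mu_v$ and $\beta_v$ satisfy the hypothesis of Lemma~\ref{lem:entropy}(b). In particular, $\mu_v$ has a density. Since $X^*_v$ and $\beta_v$ are square-integrable, $\E H(\mu_v)$ is finite.

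\subsubsection*{Step 2: A relaxed problem}

Define $U_v=\mu_v((-\infty,X^*_v])$. This is a function of $\omega_{\bar A_v}$ that is uniform on $(0,1)$ given $\omega_{A_v}$. We have $X^*_v=T_v(\omega_{A_v},U_v)$, where $T_v(\omega_{A_v},\cdot)$ is the quantile function of $\mu_v$.

Call a set $A$ \emph{ancestral} if $A_u\subseteq A$ for all $u\in A$. By transitivity, each $A_v$ is ancestral. For every ancestral set $A$,
\begin{equation}\label{eq:indep}
(U_v)_{v\notin A}\ \text{ are independent, uniform, and independent of }\omega_A .
\end{equation}
Indeed, let $v$ be the smallest index outside $A$. Then $A_v\subseteq A$ and $\omega_v$ is independent of $\omega_A$, so $U_v$ is uniform given $\omega_A$. Now add $v$ to $A$ and repeat.

Call a square-integrable random vector $Y$ \emph{admissible} if each $Y_v$ is a function of $(\omega_{A_v},U_v)$ that is nondecreasing in $U_v$. For such $Y$, define
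\[
\cJ(Y)=\E V(Y)-\sum_v\E H\big(\Law(Y_v\mid\omega_{A_v})\big)\in(-\infty,\infty].
\]
The vector $X^*$ is admissible and $\cJ(X^*)$ is finite. We claim that every admissible $Y$ satisfies
\begin{equation}\label{eq:growth}
\cJ(Y)\ge\cJ(X^*)+\frac\alpha2\|Y-X^*\|^2 .
\end{equation}
Given $\omega_{A_v}$, the variable $Y_v$ is a nondecreasing function of $X^*_v$. Strong convexity and the definition of $\beta_v$ give
\[
\E V(Y)\ge\E V(X^*)+\sum_v\E[\beta_v(Y_v-X^*_v)]+\frac\alpha2\|Y-X^*\|^2 .
\]
Lemma~\ref{lem:entropy}(b), applied conditionally on $\omega_{A_v}$, gives
\[
\E H\big(\Law(Y_v\mid\omega_{A_v})\big)\le\E H(\mu_v)+\E[\beta_v(Y_v-X^*_v)].
\]
The terms containing $\beta_v$ cancel, and \eqref{eq:growth} follows.

\subsubsection*{Step 3: The law of $X^*$ belongs to $\cQ_\prec$}

Let $\bar X=\E[X^*\mid U]$, where $U=(U_1,\dots,U_m)$. The vector $U_{A_v}$ is a function of $\omega_{A_v}$. By \eqref{eq:indep} with $A=A_v$,
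\[
\bar X_v=\bar T_v(U_{A_v},U_v),\qquad\text{where}\quad\bar T_v(U_{A_v},\cdot)=\E[T_v(\omega_{A_v},\cdot)\mid U_{A_v}].
\]
Hence $\bar X$ is admissible. Jensen's inequality gives $\E V(\bar X)\le\E V(X^*)$. By Lemma~\ref{lem:entropy}(c), it also gives $\E H(\Law(\bar X_v\mid\omega_{A_v}))\ge\E H(\mu_v)$. So $\cJ(\bar X)\le\cJ(X^*)$, and \eqref{eq:growth} forces $\bar X=X^*$.

It follows that $\mu_v$ is a function of $U_{A_v}$, and that $U_v$ is a function of $(U_{A_v},X^*_v)$. By induction on $v$ and transitivity, $\mu_v$ is a function of $X^*_{A_v}$. It is also the conditional law of $X^*_v$ given $\omega_1,\dots,\omega_{v-1}$, and these paths determine $X^*_1,\dots,X^*_{v-1}$. Therefore $q_*\in\cQ_\prec$, with conditional densities $\mu_v$. The chain rule for entropy gives $\cF(q_*)=\cJ(X^*)$.

\subsubsection*{Step 4: Optimality}

Let $q\in\cQ_\prec$. Recursively define $Y_v$ as the $U_v$-quantile of $q_v(\cdot\mid Y_{A_v})$. By \eqref{eq:indep}, $Y$ has law $q$. By transitivity, $Y_{A_v}$ is a function of $\omega_{A_v}$. Thus $Y$ is admissible and $\Law(Y_v\mid\omega_{A_v})=q_v(\cdot\mid Y_{A_v})$, so that $\cJ(Y)=\cF(q)$. Now \eqref{eq:growth} and $\|Y-X^*\|\ge\cW_2(q,q_*)$ complete the proof. \qed

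\subsection{Proof of Theorem~\ref{thm:alg}}

\subsubsection*{Step 1: A stationary reference array}

Put $h=\tau/L$. Take independent copies $\omega_v^r$, $v\in[m]$, $r\in[N]$, of the Ornstein--Uhlenbeck path, and realize the Gaussian variables of the algorithm as $\xi_v(r,t)=\omega_v^r(-th)$. For a tuple $i$ with $i_v=(r_v,t_v)$, let $\omega^i$ be the family of paths
\[
\omega^i_v(\cdot)=\omega_v^{r_v}(\cdot-t_vh),\qquad v\in[m].
\]
For each fixed $i$, the family $\omega^i$ has the same law as $\omega$. Hence $Y(i)=X^*(\omega^i)$ has law $q_*$.

For a random array $F$ indexed by $I^m$, write $\|F\|^2=|I|^{-m}\sum_i\E|F(i)|^2$. Let $e_k=\|X^k-Y\|$. Then
\[
\cW_2(\Law(\hat X),q_*)\le e_K,\qquad e_0\le|x_0-x_*|+\sqrt{m/\alpha}.
\]

\subsubsection*{Step 2: Error decomposition}

For $f:I^m\to\R$, define $\hat P_vf(i)=\E_{S,j}f(\rho_v(i,S,j))$, where $(S,j)$ is distributed as one element of the batch. If $i$ is uniform, so is $\rho_v(i,S,j)$. By Jensen's inequality, $\hat P_v$ therefore has norm at most one for the uniform law on $I^m$. We can write
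\begin{equation}\label{eq:decomp}
X^{k+1}_v-Y_v=\hat P_v\big(\phi_v(X^k)-\phi_v(Y)\big)+R_v+\Delta^k_v .
\end{equation}
Here
\[
R_v(i)=\xi_v(i_v)+\hat P_v\phi_v(Y)(i)-Y_v(i)
\]
is the residual of the reference array, and $\Delta^k_v$ is the batch average in Algorithm~\ref{alg} minus its conditional mean $\hat P_v\phi_v(X^k)$.

The array formed by the first term of \eqref{eq:decomp} has norm at most $(1-1/\kappa)e_k$. The batch is independent of $X^k$, and a variance is at most the second moment about any point. Hence
\begin{equation}\label{eq:batch}
\|\Delta^k\|\le B^{-1/2}\|\phi(X^k)-x_*\|\le B^{-1/2}\big(e_k+\sqrt{m/\alpha}\big).
\end{equation}

\subsubsection*{Step 3: The residual}

Recall that $Z_v=\Pi_v\phi_v(X^*)$. Theorem~\ref{thm:exist} gives
\begin{equation}\label{eq:Zmoment}
\sum_v\|Z_v-x_{*,v}\|^2\le\|\phi(X^*)-x_*\|^2\le m/\alpha .
\end{equation}
Realize the lag as $S=\lfloor\zeta/h\rfloor$, where $\zeta$ is exponential with rate $L$. Equation \eqref{eq:fp} reads $Y_v(i)=\xi_v(i_v)+\E_\zeta Z_v(\theta^v_\zeta\omega^i)$. Let $i'$ be the tuple $i$ with $i_v$ replaced by $i_v\oplus S$. Then $R=R^1+R^2+R^3$, where
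\begin{align*}
R^1_v(i)&=\E_S\big[\E_j\phi_v(Y(\rho_v(i,S,j)))-Z_v(\omega^{i'})\big],\\
R^2_v(i)&=\E_S\big[Z_v(\omega^{i'})-Z_v(\theta^v_{Sh}\omega^i)\big],\\
R^3_v(i)&=\E_\zeta\big[Z_v(\theta^v_{Sh}\omega^i)-Z_v(\theta^v_\zeta\omega^i)\big].
\end{align*}
In each case we move the square inside the outer expectation by Jensen's inequality.

For $R^1$, fix $i$ and $S$. Partition the possible labels of the coordinates outside $\bar A_v$ into groups of size $N$, by adding a common integer modulo $N$ to all their trajectory indices. Within one group, the $N$ families of paths are independent of each other and of the paths on $\bar A_v$. Given the latter paths, the $N$ corresponding values of $\phi_v(Y)$ are thus i.i.d.\ with mean $Z_v(\omega^{i'})$. Their average has mean squared error at most $\|\phi_v(X^*)-x_{*,v}\|^2/N$. By convexity, so does the average over all groups. With \eqref{eq:Zmoment}, this gives
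\[
\|R^1\|^2\le\frac{m}{\alpha N}.
\]

For $R^2$, the two terms in the bracket agree unless $t_v+S\ge n$. When $t_v$ is uniform, this event has probability at most $\E S/n\le1/(n\tau)$. For fixed $i$ and $S$, both terms have the law of $Z_v$. So \eqref{eq:Zmoment} gives
\[
\|R^2\|^2\le\frac{4m}{\alpha n\tau}.
\]

For $R^3$, note that $0\le\zeta-Sh<h$. For $s\in[0,h]$, the commutation of $\Pi_v$ with $\theta^v_s$ and \eqref{eq:shift} give
\[
\|Z_v\circ\theta^v_s-Z_v\|^2\le\|X^*\circ\theta^v_s-X^*\|^2\le2\kappa^2h .
\]
Summing over $v$ gives $\|R^3\|^2\le2\kappa^2hm=2\kappa\tau m/\alpha$.

\subsubsection*{Step 4: The recursion}

Since $B^{-1/2}\le1/(2\kappa)$, equations \eqref{eq:decomp} and \eqref{eq:batch} and Step 3 yield
\[
e_{k+1}\le\Big(1-\frac1{2\kappa}\Big)e_k+\sqrt{\frac m\alpha}\Big(\frac1{\sqrt N}+\frac2{\sqrt{n\tau}}+\sqrt{2\kappa\tau}+\frac1{\sqrt B}\Big).
\]
Iterating this inequality proves the theorem. \qed

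\subsection{Proof of Corollary~\ref{cor}}

Let $M=\lceil(16\kappa/\varepsilon)^2\rceil$, and choose
\[
N=B=M,\qquad\tau=\frac1{2\kappa M},\qquad n=\lceil8\kappa M^2\rceil,\qquad K=\lceil2\kappa\log(4/\varepsilon)\rceil .
\]
Each of the four terms in the last parenthesis of Theorem~\ref{thm:alg} is at most $M^{-1/2}$. So each of the two summands in that bound is at most $(\varepsilon/2)\sqrt{m/\alpha}$. We have $Nn=O((\kappa/\varepsilon)^7)$ and $KB=O((\kappa/\varepsilon)^3)$. The two query counts in Section~\ref{sec:alg} now give the result. \qed

\subsection{Proof of Lemma~\ref{lem:gadget}}\label{sec:gadget}

Write $\gamma=3/4$ and $c_0=\frac12\log(2\pi e)$. Let $X\sim q\in\cQ_G$, and assume $H(q)>-\infty$, since otherwise $\cF(q)=\infty$. All upper bounds on entropies below come from Lemma~\ref{lem:entropy}(a).

\paragraph{The path}
Define
\begin{align*}
a_1&=\E\big(X_1-\gamma\E[X_3\mid X_2]\big)^2,& b_2&=\E X_2^2,& c_2&=\E\,\mathrm{Var}(X_2\mid X_3),\\
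a_4&=\E\big(X_4-\gamma\E[X_2\mid X_3]\big)^2,& b_3&=\E X_3^2,& c_3&=\E\,\mathrm{Var}(X_3\mid X_2).
\end{align*}
The Markov property gives $\E X_1X_3=\E[X_1\E[X_3\mid X_2]]$. Also, $\E(\E[X_3\mid X_2])^2=b_3-c_3$. The analogous identities hold for the pair $\{2,4\}$. Completing squares,
\[
\E V_0(X)=\frac{a_1+a_4}2+\frac{1-\gamma^2}2(b_2+b_3)+\frac{\gamma^2}2(c_2+c_3).
\]
Next, $H(q)=H(X_1\mid X_2)+H(X_4\mid X_3)+H(X_2,X_3)$. Averaging the two chain rules for $H(X_2,X_3)$, we obtain
\[
H(q)\le4c_0+\tfrac12\log(a_1a_4)+\tfrac14\log(b_2b_3c_2c_3).
\]
The resulting lower bound on $\cF(q)$ is a sum of six functions of one variable each. It is smallest at
\[
a_1=a_4=1,\qquad b_2=b_3=\frac1{2(1-\gamma^2)}=\frac87,\qquad c_2=c_3=\frac1{2\gamma^2}=\frac89 .
\]
Let $(X_2,X_3)$ be centered Gaussian with variances $8/7$ and correlation $\varrho=\pm\sqrt2/3$. Let $X_1-\gamma\varrho X_2$ and $X_4-\gamma\varrho X_3$ be standard Gaussians, independent of each other and of $(X_2,X_3)$. Both resulting laws are Markov chains. They realize the six values above, with equality in the entropy bound. Hence both are minimizers.

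\paragraph{The cycle}
For $k=1,2$, put
\[
\Sigma_k=\frac{X_k+X_{k+2}}{\sqrt2},\qquad\Gamma_k=\frac{X_k-X_{k+2}}{\sqrt2},\qquad s_k=\E\Sigma_k^2,\qquad d_k=\E\Gamma_k^2 .
\]
Then
\[
\E V_0(X)=\sum_{k=1}^2\Big(\frac{1-\gamma}2s_k+\frac{1+\gamma}2d_k\Big),\qquad H(X_k,X_{k+2})\le2c_0+\tfrac12\log(s_kd_k).
\]
Let $w_1$ and $w_3$ be the expected conditional variances of $X_1$ and $X_3$ given $(X_2,X_4)$. Conditional independence gives $w_1+w_3\le2d_1$. Therefore
\[
H(X_1,X_3\mid X_2,X_4)\le2c_0+\tfrac12\log(w_1w_3)\le2c_0+\log d_1,
\]
and likewise for the other pair. Averaging the two chain rules for $H(q)$, we obtain
\[
H(q)\le4c_0+\sum_{k=1}^2\big(\tfrac14\log s_k+\tfrac34\log d_k\big).
\]
The resulting lower bound on $\cF(q)$ is smallest at $s_k=2$ and $d_k=6/7$.

Let $(\Sigma_1,\Sigma_2)$ be centered Gaussian with variances $2$ and correlation $\pm2/\sqrt7$. Let $\Gamma_1,\Gamma_2$ be $N(0,6/7)$, independent of each other and of $(\Sigma_1,\Sigma_2)$. Given $(X_2,X_4)$, the pair $(\Sigma_1,\Gamma_1)$ has covariance $(6/7)I$, and hence so does $(X_1,X_3)$. The same holds with the two pairs exchanged. So both laws belong to $\cQ_{C_4}$ and attain the lower bound.

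\paragraph{The statistic}
If $(X_2,X_3)$ is centered Gaussian with common variance $a$ and covariance $b$, then $\E[\sin X_2\sin X_3]=e^{-a}\sinh b$. For the path, $(a,b)=(8/7,\pm8\sqrt2/21)$. For the cycle, $(a,b)=(10/7,\pm2/\sqrt7)$. In both cases the expectation has the sign of $b$ and absolute value above $0.17$. \qed

\subsection{Proof of Theorem~\ref{thm:class}}

We first embed Lemma~\ref{lem:gadget} in a larger graph. Suppose that $G$ has $\ell$ separated obstructions. Let $x^{(1)},\dots,x^{(\ell)}\in\R^4$ be their coordinates, and let $O$ be the set of all other vertices. Define
\[
V_\circ(x)=\sum_{k=1}^\ell V_0(x^{(k)})+\tfrac12|x_O|^2,
\]
and let $\cF_\circ$ be its free energy. For $\sigma\in\{\pm1\}^\ell$, let $q_\sigma$ be the product of the laws $q_{\sigma_k}$ from Lemma~\ref{lem:gadget} and a standard Gaussian law on $\R^O$. Then $q_\sigma\in\cQ_G$.

\begin{lemma}\label{lem:embed}
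Every $q_\sigma$ minimizes $\cF_\circ$ over $\cQ_G$.
\end{lemma}

\begin{proof}
Let $X\sim q\in\cQ_G$. By subadditivity of entropy,
\[
\cF_\circ(q)\ge\big[\tfrac12\E|X_O|^2-H(X_O)\big]+\sum_{k=1}^\ell\big[\E V_0(X^{(k)})-H(X^{(k)}\mid X_O)\big],
\]
with equality for $q_\sigma$. The first bracket is minimized by the standard Gaussian law. If $C$ separates two sets within one obstruction, then $C\cup O$ separates them in $G$. So the conditional law of $X^{(k)}$ given $X_O$ is almost surely a Markov random field on that obstruction. By Lemma~\ref{lem:gadget}, the $k$-th bracket of the sum is at least its value at $q_\pm$.
\end{proof}

Now (a) implies (b) by Lemma~\ref{lem:forest} and Theorem~\ref{thm:exist}, and (b) clearly implies (c). If (a) fails, apply Lemma~\ref{lem:embed} with $\ell=1$. The quadratic potential $V_\circ$ has condition number $7$ and admits two distinct minimizers, so (c) fails. \qed

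\subsection{Proof of Theorem~\ref{thm:lower}}

We perturb $V_\circ$ so as to favor one hidden sign pattern. Let $\chi(y)=\sin y_2\sin y_3$ for $y\in\R^4$, and let $\psi(t)=\max\{t-1/12,0\}^3$. For $\sigma\in\{\pm1\}^\ell$, define
\[
\chi_\sigma(x)=\frac1\ell\sum_{k=1}^\ell\sigma_k\chi(x^{(k)}),\qquad V_\sigma=V_\circ-\frac\ell{72}\,\psi(\chi_\sigma).
\]
Put $\delta=\psi(1/6)=12^{-3}$ and $c=\delta/144$.

\subsubsection*{Step 1: The potentials satisfy the assumptions}

The quantities $|\chi|$, $|\nabla\chi|$ and $\|\nabla^2\chi\|_{\rm op}$ are all at most $1$. Hence $|\chi_\sigma|\le1$, $|\nabla\chi_\sigma|^2\le1/\ell$ and $\|\nabla^2\chi_\sigma\|_{\rm op}\le1/\ell$. The function $\psi$ is convex and $C^2$. On $[-1,1]$ it satisfies $\psi\le1$, $\psi'\le3$ and $\psi''\le6$. So the perturbation has Hessian of norm at most $(6+3)/72=1/8$, and
\[
\tfrac18I\preceq\nabla^2V_\sigma\preceq\tfrac{15}8I .
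\]
The perturbation vanishes near the origin, so $V_\sigma$ is minimized at $0$.

\subsubsection*{Step 2: A good output reveals the signs}

Let $\cF_\sigma$ be the free energy of $V_\sigma$. Lemma~\ref{lem:gadget} gives $\E_{q_\sigma}\chi_\sigma\ge1/6$. By Jensen's inequality and Lemma~\ref{lem:embed},
\[
\inf_{\cQ_G}\cF_\sigma\le\cF_\sigma(q_\sigma)\le\min_{\cQ_G}\cF_\circ-\frac{\ell\delta}{72}.
\]
On the other hand, every $q\in\cQ_G$ satisfies
\[
\cF_\sigma(q)\ge\min_{\cQ_G}\cF_\circ-\frac\ell{72}\E_q\psi(\chi_\sigma).
\]
If $q$ is optimal to within $c\ell$, it follows that $\E_q\psi(\chi_\sigma)\ge\delta/2$.

The function $\psi(\chi_\sigma)$ is $3/\sqrt\ell$-Lipschitz. So the output $\hat X$ of the algorithm on $V_\sigma$ satisfies $\E\psi(\chi_\sigma(\hat X))\ge\delta/2-3c\ge c$. Since $\psi(\chi_\sigma)\le1$, we conclude that
\begin{equation}\label{eq:reveal}
\mathbb P\big(\chi_\sigma(\hat X)>1/12\big)\ge c\qquad\text{for every }\sigma .
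\end{equation}

\subsubsection*{Step 3: The queries do not reveal the signs}

Draw $\sigma$ uniformly, and run the algorithm on $V_\circ$. Its queries and its output are at most $T+1$ points that are independent of $\sigma$. By Hoeffding's inequality, each of them satisfies $\chi_\sigma>1/12$ with probability at most $e^{-\ell/288}$.

If none of them does, then $V_\sigma$ and $V_\circ$ give the same answers to all these queries. The run on $V_\sigma$ with the same random seed is then identical, and its output has $\chi_\sigma\le1/12$. Averaging \eqref{eq:reveal} over $\sigma$ gives $c\le(T+1)e^{-\ell/288}$. \qed

\section{Technical lemmas}\label{sec: lemmas}\label{sec:lemmas}

We used the following standard properties of entropy in one dimension.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item[(a)] If $X$ is a real random variable, $Y$ is any random element and $f$ is measurable, then
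\[
H(X\mid Y)\le\tfrac12\log\big(2\pi e\,\E(X-f(Y))^2\big).
\]
\item[(b)] Let $\mu$ be a law on $\R$ with a finite second moment. Suppose that $\beta\in L^2(\mu)$ satisfies $\int f'\,\rd\mu=\int f\beta\,\rd\mu$ for all $f\in C_c^\infty(\R)$. Then $\mu$ has a density, and
\[
H(\mu)\ge\tfrac12\log\Big(2\pi e\Big/\!\int\beta^2\,\rd\mu\Big).
\]
Moreover, for every nondecreasing $M\in L^2(\mu)$,
\[
H(M_\#\mu)\le H(\mu)+\int\beta(x)\,(M(x)-x)\,\mu(\rd x).
\]
\item[(c)] The map $T\mapsto H(T_\#\mathrm{Unif}(0,1))$ is concave and upper semicontinuous on the closed convex cone of nondecreasing functions in $L^2(0,1)$. In particular, it obeys Jensen's inequality.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because conditioning reduces entropy and a Gaussian law maximizes entropy for a given second moment.

In (b), the hypothesis says that $\mu'=-\beta\mu$ in the sense of distributions. So $\mu$ has a density in $W^{1,1}(\R)$, with Fisher information $\int\beta^2\,\rd\mu$. The first inequality is Stam's \cite{Sta59}. The second is the subgradient inequality for $-H$ in Wasserstein space \cite[Sections 10.1 and 10.4]{AGS08}, since nondecreasing maps are optimal transport maps on $\R$.

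In (c), quantile functions identify the Wasserstein space over $\R$ isometrically with the stated cone. The claim is then the displacement convexity and lower semicontinuity of $-H$; see \cite{McC97} and \cite[Section 9.3]{AGS08}.
\end{proof}

\section{Discussions}\label{sec:disc}

We determined the undirected graphs on which structured variational inference has a unique solution for all smooth, strongly log-concave targets. We gave a particle algorithm for all of them, and showed that Markov chain approximations are exponentially harder to compute.

Three questions remain. First, the exponent in Corollary~\ref{cor} grows with either the depth or the condition number, and we do not know whether one polynomial bound can cover all nested graphs. Second, for directed graphs we proved that transitivity is sufficient for uniqueness, but not that it is necessary up to Markov equivalence. Third, our negative examples have condition numbers $7$ and $15$. It would be useful to know the largest condition number at which all trees remain well posed and tractable.

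\end{document}
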